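\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\G}{{\cal G}}
\newcommand{\wh}[1]{\widehat{(#1)}}
\newcommand{\fp}{\int_{+}\!}
\allowdisplaybreaks
\numberwithin{equation}{section}
\begin{document}
\sloppy

\begin{center}
{\large\bf Impact Factors for Reggeon-Gluon Transitions\\
at Arbitrary Space-Time Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The next-to-leading order Reggeon-gluon impact factors are calculated exactly
in the space-time dimension $D$, with all colour structures, in Yang-Mills
theories with massless fermions and scalars in arbitrary representations.
The planar part is expressed through the one-loop gluon production vertex and
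one finite transverse integral. The bootstrap condition for gluon production
is proved at arbitrary $D$. The asymptotics at small momenta of the Reggeized
gluons are found exactly in $D$.
\end{abstract}

\section{Introduction}

In the BFKL approach \cite{BFKL}, a discontinuity of a production amplitude in
the multi-Regge kinematics is built from the Green function of two Reggeized
gluons and from impact factors. If the two-Reggeon exchange starts at a
produced gluon, the impact factor describes a Reggeon-gluon transition
\cite{BFF}. It also enters the hardest of the bootstrap conditions on which
the proof of the gluon Reggeization rests \cite{FFKR}.

In the next-to-leading order (NLO), the fermion, gluon and scalar
contributions to these impact factors were calculated, and the bootstrap
condition was verified, by Kozlov, Reznichenko and Fadin \cite{KRF,FKR}. The
result was put in a compact form for planar $N=4$ supersymmetric Yang-Mills
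theory (SYM) in \cite{FF14} and for general theories in \cite{F15}. It has
been applied to multi-gluon amplitudes in $N=4$ SYM \cite{FF15} and recently
in planar QCD \cite{PS}. These expressions omit the terms which vanish at
$\e=(D-4)/2\to0$.

This accuracy is not enough for the discontinuities, because the integration
over the Reggeon momenta produces poles in $\e$ \cite{F15}. In \cite{F15} the
real part of the planar correction was given exactly in $\e$ at small Reggeon
momentum. The complete asymptotics was announced there, but I am not aware of
its publication. One ingredient of the impact factor, the one-loop
Reeggeon-Reggeon-gluon vertex, is known at arbitrary $D$ \cite{FFP,FFQ,GF} and
has now been expanded to order $\e^2$ \cite{DDG,FFuP} and $\e^4$
\cite{Abreu}. Among the motivations given in \cite{FFuP} are the
Reggeon-gluon impact factors and the fact that some bootstrap conditions were
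verified only at $\e\to0$. To my knowledge, this is the case for the gluon
part of the condition containing these impact factors.

Below the impact factors are obtained at arbitrary $D$ and arbitrary momenta.
They are found before antisymmetrization in the two Reggeons, so they include
non-planar terms which are absent in \cite{F15} even at $\e=0$. The result is
stated in Section 2 and derived in Sections 3 and 4. The bootstrap condition
is proved in Section 5, and the infrared asymptotics are found in Section 6.
The published Reggeon vertices and the eigenfunction of the octet kernel are
taken as input.

\section{Impact factors at arbitrary $D$ in the bootstrap scheme}

All momenta below are Euclidean transverse vectors, and $\hat p\equiv p/p^2$.
The Reggeon $R_1$, the gluon $G$ and the Reggeized gluons $\G_1,\G_2$ have
momenta $q_1,k,r_1,r_2$ and colour indices $a,b,c_1,c_2$. The light-cone
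gauge $(e,n_2)=0$ and the normalizations are those of \cite{FKR,FF14}. Put
\[
q_2=r_1+r_2=q_1-k,\qquad k'=q_1-r_1=k+r_2,\qquad
C_1=q_1^2(\hat q_1-\hat k'),\qquad C_2=q_1^2(\hat q_1-\hat k),
\]
\[
\bar g^2=\frac{g^2N_c\Gamma(1-\e)}{(4\pi)^{2+\e}},\quad
[dl]=\frac{d^{2+2\e}l}{\pi^{1+\e}\Gamma(1-\e)},\quad
c=\frac{\Gamma^2(1+\e)}{\Gamma(1+2\e)},\quad n=(1+2\e)(3+2\e),
\]
\be
\Om_p=\frac{p^2}{2}\int\frac{[dl]}{l^2(l-p)^2}=\frac c\e\,(p^2)^\e .
\label{Om}
\ee
The one-loop trajectory is $-2\bar g^2\Om_p$. The calculation is done at
$0<\e<1/2$, and the results are continued analytically in $\e$.

Matter enters through $\xi_f=\sum\kappa_fT_f/N_c$ and
$\xi_s=\sum\kappa_sT_s/N_c$. Here ${\rm Tr}(t^at^b)=T\delta^{ab}$, and
$\kappa=1/2$ for Majorana fermions and real scalars, $\kappa=1$ otherwise. I
use the notation
\begin{gather}
a_1=11+7\e-4(1+\e)\xi_f-\xi_s,\qquad a_2=1+\e-2\xi_f+\xi_s,\nonumber\\
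\eta=\psi(\e)-\psi(2\e),\qquad \sigma=\psi(1-\e)-\psi(1)-\eta,\qquad
\lambda=\sigma-\eta+\frac{a_1}{2n},\nonumber\\
h_k(p)=\Om_p\Bigl(\lambda+\ln\frac{k^2}{p^2}\Bigr),\qquad
m_p=\frac{p^2}{2}\int\frac{[dl]\,\ln(k^2/l^2)}{l^2(l-p)^2}
=\Om_p\Bigl(\sigma+\ln\frac{k^2}{p^2}\Bigr).\label{hm}
\end{gather}
The one-loop correction $V$ to the vertex for production of a gluon $k$ by a
Reggeon $q$ is defined by
\be
\gamma^G_{RR'}=2g\,T^G_{RR'}\,q^2\,e^*\bigl(\hat q-\hat k+\bar g^2V(q,k)\bigr).
\ee
Its known exact form is reproduced in Section 4.

The impact factor with negative signature is the $s$-part minus the same
expression with $\G_1\leftrightarrow\G_2$. With $\delta(q_1-k-r_1-r_2)$
omitted, the $s$-part is defined as (\cite{FFKR}, Eqs. (23), (24))
\begin{align}
\langle GR_1|\G_1\G_2\rangle_s={}&\frac1{2k^+}\sum_J\int
\gamma^J_{R_1\G_1}\Gamma^{\G_2}_{GJ}\,d\phi_J\nonumber\\
&+2g^2\bar g^2(T^aT^b)_{c_1c_2}\,e^*C_1
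\Bigl[(\Om_{q_1}-\Om_{r_1})\ln\frac{k^2}{k'^2}
-\Om_{r_2}\ln\frac{k^2}{r_2^2}\Bigr].\label{def}
\end{align}
The state $J$ is either one gluon or two particles carrying fractions $x_1$
and $x_2=1-x_1$ of $k^+$. In the standard scheme these are restricted by
$x_i>x_0|l_i|/|k|$, where $l_i$ are the particle momenta. The transformation
to the bootstrap scheme (\cite{FF14}, Eqs. (7), (8)) changes the restriction
to $x_i>x_0$. In both schemes $x_0\to0$ and the term proportional to $\ln x_0$
is subtracted. I denote this finite part by $\int_+$; thus
$\int_+dx_1/x_i=0$ and $\int_+dx_1\,x_i^{2\e-1}=1/(2\e)$.

The result is
\be
\langle GR_1|\G_1\G_2\rangle_s=g^2e^*\Bigl[(T^aT^b)_{c_1c_2}
\bigl(2C_1+\bar g^2\Phi_1\bigr)
+\frac{\bar g^2}{N_c}\sum_{i=A,F,S}X_i\,\Phi_2^i\Bigr].
\ee
The colour structures are $X_A={\rm Tr}(T^{c_2}T^aT^{c_1}T^b)$ and
\be
X_F=\sum\kappa_fX_f-2X_A,\qquad
X_S=(1+\e)X_A-2\sum\kappa_fX_f+\sum\kappa_sX_s,\label{X}
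\ee
where $X_{f,s}$ is the same trace in the matter representation, averaged with
the trace in the reversed order. The planar correction, exact in $\e$, is
\begin{align}
\Phi_1={}&2q_1^2\bigl[V(q_1,k)-V(k',k)-L(q_1,k)+L(k',k)+L(q_1,k')\bigr]
\nonumber\\
&+2C_1\bigl[h_k(q_1)-h_k(r_1)-h_k(k')\bigr]\nonumber\\
&+2C_2\bigl[h_k(q_2)-h_k(q_1)+h_k(k')-h_k(r_2)\bigr],\label{Phi1}
\end{align}
where
\be
L(q,k)=\int\frac{[dl]}{(l-q)^2}\,\ln\frac{(l-k)^2}{k^2}
\left[\frac{q^2(\hat q-\hat k)}{l^2}
+\frac{r^2(\hat k-\hat l)}{(l-k)^2}\right],\qquad r=q-k .\label{L}
\ee
The square bracket vanishes at $l=q$, the logarithm at $l=0$, and
$\hat k-\hat l$ at $l=k$. Hence $L$ converges at $|\e|<1/2$ and has no pole
at $\e=0$.

The non-planar corrections, exact in $\e$, are
\be
\Phi_2^i=4q_1^2\fp dx_1\bigl[\varphi_i(q_1;x_1k)-\varphi_i(q_1;r_2+x_1k)
-\varphi_i(k';x_1k)+\varphi_i(k';r_2+x_1k)\bigr].\label{Phi2}
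\ee
With $w=v-x_1q$, $\Sigma=x_2l^2+x_1(q-l)^2$ and
$E=y\,[x_1x_2q^2+(1-y)w^2]$,
\begin{align}
\varphi_A(q;v)&=-\Bigl(1+\frac1{x_2}\Bigr)\Om_v\hat v
+\int\frac{[dl]}{\Sigma\,(l-v)^2}
\left[\frac{w^2}{x_2}\Bigl(\hat l-\frac{\hat q}{x_1}\Bigr)
+\frac{x_1q^2v-v^2q}{l^2}\right],\label{phiA}\\
\varphi_F(q;v)&=-2w^2\hat q\int_0^1dy\,y\,E^{\e-1},\label{phiF}\\
\varphi_S(q;v)&=-2x_1x_2\int_0^1dy\,y\,E^{\e-1}
\left[\frac{y\,w^2\hat q}{1+\e}+2(1-y)(w\hat q)\,w-(x_2-x_1)\,w\right].
\label{phiS}
\end{align}
The functions $\varphi_{F,S}$ are invariant under
$x_1\leftrightarrow x_2$, $v\to q-v$. For them the last two terms of
\eqref{Phi2} cancel, and the first two are symmetric in $r_1,r_2$. The $X_i$
are symmetric in $c_1,c_2$, so $\Phi_2^{F,S}$ drop out at negative signature.
They survive in the sum of the $s$- and $u$-parts.

Let us compare with the known limit $\e\to0$. In complex coordinates the
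integrand of \eqref{L} is the logarithm times
$(\hat q-\hat k)\bigl(\frac1{l-k}-\frac1l\bigr)
\bigl(\frac1{\bar l-\bar q}-\frac1{\bar l}\bigr)$. Then Eq. (16) of
\cite{FF14} gives
\be
L\big|_{\e=0}=\frac{\hat q-\hat k}{2}\ln\frac{r^2}{k^2}\ln\frac{q^2}{r^2}
-\bigl[(\hat q-\hat k)\times[q\times k]\bigr]
\int_0^1\frac{dx}{(q-xk)^2}\ln\frac{q^2}{x^2k^2}.
\ee
In $N=4$ SYM with dimensional reduction $a_1=a_2=0$, and
\[
h_k(p)\simeq\frac{(k^2)^\e}{\e^2}-\frac12\ln^2\frac{p^2}{k^2},\qquad
V\simeq-(\hat q-\hat k)\Bigl[\frac{(k^2)^\e}{\e^2}-3\zeta(2)
+\frac12\ln^2\frac{q^2}{r^2}\Bigr].
\]
With these expressions \eqref{Phi1} becomes Eq. (4) of \cite{FF14}. In the
general case it gives Eq. (2.4) of \cite{F15}, with the last square bracket
there read as the $a_{1,2}$-dependent part of $2q_1^2[V(q_1,k)-V(k',k)]$.

The only pole term of the non-planar corrections is $-4C_1\Om_k/\e$ in
$\Phi_2^A$. The rest of $\Phi_2^A$ is obtained by adding
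$2(\hat q_1-\hat k')(\Om_{x_1k}-\Om_k)/x_1$ to the integrand of \eqref{Phi2},
and can be expanded under the integral sign. At $\e=0$, up to terms
independent of $v$,
\be
\varphi_A=-\frac{\hat q}{x_1x_2}\ln(v^2\Sigma_v)
+\frac{x_1}{x_2}\,\hat v\ln\frac{\Sigma_v}{x_1q^2}
+\frac{x_2}{x_1}\,\wh{q-v}\ln\frac{\Sigma_v}{x_2v^2},\qquad
\Sigma_v=w^2+x_1x_2q^2 .\label{phi0}
\ee
Put $v_1=r_2+x_1k$ and $v_2=r_1+x_2k$. If terms symmetric in $r_1,r_2$ are
discarded, all $\ln\Sigma_v$ disappear, and
\begin{align}
\frac{\Phi_2^A}{4q_1^2}\to\hat k'\Bigl(\frac{(k^2)^\e}{\e^2}-\zeta(2)\Bigr)
+\fp dx_1\Bigl[&\frac{\hat k'\ln(x_2^2/v_1^2)-\hat q_1\ln v_2^2}{x_1x_2}
-\frac{2\hat k'\ln x_2^2}{x_2}\nonumber\\
&-\frac{\hat k\ln v_1^2}{x_1}
-\frac{x_1}{x_2}\,\hat v_1\ln\frac{v_2^2k'^2}{x_2^2q_1^2k^2}\Bigr].
\end{align}
The identity
$x_1\hat v_1/x_2=\hat k'/x_2-[\hat k'(r_2^2-x_1k^2)+x_1k]/v_1^2$ shows that
this agrees, modulo symmetric terms, with Eq. (2.7) of \cite{F15}, with two
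exceptions. That equation lacks an overall factor 4, and its first term lacks
a factor $2/\e$. I take these to be misprints. The normalization found here
is the one required by the bootstrap condition (Section 5), and it makes the
double pole of $\Phi_2^A$ cancel in the standard scheme (Section 6).

\section{Real and virtual contributions}

Introduce
\begin{gather}
A^{\mu\alpha\beta}(p)=\frac{\delta^{\mu\alpha}\hat p^\beta}{x_2}
+\frac{\delta^{\mu\beta}\hat p^\alpha}{x_1}-\delta^{\alpha\beta}\hat p^\mu ,
\nonumber\\
\Psi^{\alpha\beta}(l_1,l_2)=\frac1\Sigma\left[
\frac{l_1^\alpha\hat q^\beta}{x_1}
+\frac{(\hat l_1-\hat q)^\alpha l_2^\beta}{x_2}
+\delta^{\alpha\beta}\,\frac{l_2^2-l_1^2}{2q^2}\right],\label{Psi}
\end{gather}
where in the last formula $q=l_1+l_2$ and $\Sigma=x_2l_1^2+x_1l_2^2$. With
$P=l_1-x_1q$ one has $\Sigma=P^2+x_1x_2q^2$ and
\be
\Sigma\,\Psi^{\alpha\beta}=P^2\hat q^\nu A^{\nu\alpha\beta}(P)
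+\frac{x_2-x_1}2\,\delta^{\alpha\beta}+\frac{\hat l_1^\alpha l_2^\beta}{x_2},
\qquad
\Psi^{\alpha\beta}+(1\leftrightarrow2)
=\frac{\hat l_1^\alpha\hat l_2^\beta}{x_1x_2}.\label{sym}
\ee
The exchange $1\leftrightarrow2$ acts on momenta, fractions and indices.
Let $\Lambda=x_2l_1-x_1l_2$, and let $q$ now be the momentum of the Reggeon
$R$. The two-gluon vertices (\cite{FKR}, Eqs. (3.22), (3.27), (3.34), (3.37))
can be rewritten as
\begin{gather}
\Gamma^R_{\{12\}G}=2g^2x_1x_2\,e^\mu e_1^{*\alpha}e_2^{*\beta}(T^GT^R)_{12}
\bigl[A(l_1-x_1k)-A(\Lambda)\bigr]^{\mu\alpha\beta}+(1\leftrightarrow2),
\nonumber\\
\gamma^{\{12\}}_{RR'}=4g^2x_1x_2\,q^2e_1^{*\alpha}e_2^{*\beta}
(T^RT^{R'})_{12}\,b_{12}^{\alpha\beta}+(1\leftrightarrow2),\nonumber\\
b_{12}=\Psi(l_1,q-l_1)-\Psi(l_1,l_2)
-\bigl(\hat q-\wh{l_1+l_2}\bigr)^\nu A^\nu(\Lambda).\label{b}
\end{gather}
To check the last line one uses
$x_2l_1^2+x_1l_2^2=\Lambda^2+x_1x_2(l_1+l_2)^2$. Such a difference form is
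given for scalars in \cite{FKR}. It is natural in the shock-wave picture (see
\cite{CH}), where $\Psi$ is a light-cone wave function.

The scalar vertices of \cite{FKR} are the $\delta^{\alpha\beta}$ terms of
these formulas. For fermions (\cite{FKR}, Eqs. (3.23), (3.36)), $P^2A^\nu(P)$
is replaced by $N^\nu=x_1\gamma^\nu(\gamma P)-x_2(\gamma P)\gamma^\nu$ and
$\Sigma\Psi$ by $\hat q^\nu N^\nu-2x_1x_2$. The sum
$x_1x_2\sum_{\alpha\beta}$ is then replaced by the normalized Dirac trace.

For each species the colour traces in \eqref{def} are reduced by
\be
\tfrac12\bigl[{\rm Tr}(t^at^{c_1}t^{c_2}t^b)+\mbox{reversed}\bigr]
=X+\tfrac12\,T\,(T^aT^b)_{c_1c_2}.\label{col}
\ee
The phase space is
$d\phi_J/(2k^+)=dx_1\,d^{D-2}l_1/[2x_1x_2(2\pi)^{D-1}]$, with an extra $1/2$
for identical particles. Therefore two gluons, with $l_1+l_2=k'$ and $q=q_1$
in \eqref{b}, contribute
\begin{align}
\Phi_1^{real}&=4q_1^2\fp dx_1\,x_1x_2\int[dl_1]\,b_{12}
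\bigl[A(l_1-x_1k)-A(l_1-x_1k')\bigr],\label{r1}\\
\Phi_2&=8q_1^2\fp dx_1\,x_1x_2\int[dl_1]\,b_{12}
\bigl[A(l_1-x_1k)-A(l_1-x_1k-r_2)\bigr].\label{r2}
\end{align}
At fixed $x_1$ these integrals converge, and they can be calculated term by
term in the dimensional regularization.

All terms with $\Psi$ have the same form. With $p=l-v$, contraction of the
indices gives
\be
x_1x_2\,\Psi^{\alpha\beta}(l,q-l)\,A^{\mu\alpha\beta}(p)
=\frac{[\,n_A-2n_F+(1+\e)n_S\,]^\mu}{\Sigma\,p^2},
\ee
\begin{gather*}
n_A=\frac{(Pp)}{x_2}\Bigl(\frac{\hat q}{x_1}-\hat l\Bigr)
+\frac{2(lp)\,q+(\Sigma-x_1q^2)\,p}{2l^2},\\
n_F=(Pp)\,\hat q+(P\hat q)\,p-(p\hat q)\,P,\qquad
n_S=x_1x_2\bigl[2(P\hat q)-x_2+x_1\bigr]\,p .
\end{gather*}
For a Dirac fermion the numerator is $n_F-2n_S$, and for a complex scalar it
is $n_S$. This is the supersymmetric decomposition of one-loop amplitudes
\cite{BDK}. It leads to the structures \eqref{X} in the non-planar part, and
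to the weights $1,\ \xi_f-2,\ a_2$ of $n_A,n_F,n_S$ in the planar part.

In \eqref{r1} and \eqref{r2} only differences at equal $q$ and $x_1$ occur,
so terms independent of $v$ can be dropped. Up to such terms,
\be
\int[dl]\,\frac{2n_i}{\Sigma\,p^2}=\varphi_i(q;v).\label{nphi}
\ee
Indeed, $2(Pp)=\Sigma+p^2-w^2-x_1x_2q^2$ and $2(lp)=l^2+p^2-v^2$ give
\begin{align*}
\frac{2n_A}{\Sigma p^2}={}&\frac1{x_2}\Bigl(\frac{\hat q}{x_1}-\hat l\Bigr)
\Bigl(\frac1{p^2}+\frac1\Sigma\Bigr)+\frac q{l^2\Sigma}+\frac p{l^2p^2}\\
&+\frac1{\Sigma p^2}\left[\frac{w^2}{x_2}
\Bigl(\hat l-\frac{\hat q}{x_1}\Bigr)+\frac{x_1q^2v-v^2q}{l^2}\right].
\end{align*}
Since $\int[dl]\,\hat l/p^2=-\int[dl]\,\hat p/l^2=\Om_v\hat v$, this yields
\eqref{phiA}. Next, Feynman parametrization and one integration by parts give
\begin{gather}
\int\frac{[dl]\,p^\mu}{\Sigma p^2}=-w^\mu\int_0^1dy\,yE^{\e-1},\nonumber\\
\int\frac{[dl]\,p^\mu P^\nu}{\Sigma p^2}-(w=0)=-\int_0^1dy\,yE^{\e-1}
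\left[\frac{y\,w^2\delta^{\mu\nu}}{2(1+\e)}+(1-y)w^\mu w^\nu\right],
\label{bub}
\end{gather}
and hence \eqref{phiF} and \eqref{phiS}.

The terms with $A(\Lambda)$ in $b_{12}$ contain the integral
\[
\int\frac{[dP]}{P^2p^2}\left[\Bigl(\frac1{x_1x_2}+\xi_f-2\Bigr)
(Pp)\,\delta^{\mu\nu}+2a_2x_1x_2\,p^\mu P^\nu\right],\qquad P-p=w,
\]
written here with the planar weights. It is given by \eqref{bub} at $q=0$. It
is even in $w$ and vanishes at $w=0$. In \eqref{r2} it occurs with
$w=-x_1r_2$ and $w=x_2r_2$, and these two terms cancel after the integration
over $x_1$. This proves \eqref{Phi2}. In \eqref{r1} it gives $-4ZC_1$, where
\be
Z^{\mu\nu}=\Om_{r_2}\left[\Bigl(\psi(2\e)-\psi(1)+\frac{a_1}{2n}\Bigr)
\delta^{\mu\nu}+\frac{\e\,a_2\,(\delta^{\mu\nu}-2r_2^\mu\hat r_2^\nu)}
{2(1+\e)\,n}\right].
\ee
The sum over all species is therefore
\begin{gather}
\Phi_1^{real}=2q_1^2\bigl[F(q_1,k)-F(q_1,k')-F(k',k)+F(k',k')\bigr]-4ZC_1,
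\label{real}\\
F(q,k)=\fp dx_1\bigl[\varphi_A+(\xi_f-2)\varphi_F+a_2\varphi_S\bigr](q;x_1k).
\nonumber
\end{gather}
At $r_2\to0$ only the last term of \eqref{real} survives, and it reproduces
Eq. (4.1) of \cite{F15}.

The one-loop gluon-gluon-Reggeon vertex (\cite{FKR}, Eq. (3.10)) is
\[
\Gamma^{\G_2}_{GG'}=g\,T^{c_2}_{GG'}\,e^{*\mu}e'^{\nu}
\bigl[\delta^{\mu\nu}+\bar g^2(2Z^{\mu\nu}-\lambda\Om_{r_2}\delta^{\mu\nu})
\bigr].
\]
So the one-gluon state and the second line of \eqref{def} give
\be
\Phi_1^{virt}=2q_1^2V(q_1,k')+4ZC_1
+2C_1\Bigl[(\Om_{q_1}-\Om_{r_1})\ln\frac{k^2}{k'^2}-h_k(r_2)\Bigr].
\label{virt}
\ee
The main step, proved in the next section, is the identity
\be
F(q,k)=V(q,k)-L(q,k)-(\hat q-\hat k)\bigl[h_k(q)-h_k(q-k)\bigr]+F(k,k).
\label{key}
\ee
Substitute it into \eqref{real} and add \eqref{virt}. The terms with $Z$,
$V(q_1,k')$, $F(k,k)$ and $F(k',k')$ cancel, and the logarithm in
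\eqref{virt} turns $h_{k'}$ into $h_k$. This gives \eqref{Phi1}.

It remains to justify \eqref{phi0}. In complex coordinates at $\e=0$,
\begin{gather*}
\frac{2n_A}{\Sigma p^2}=\frac1{x_1x_2\,\bar q\,\bar l\,p}
+\frac1{\bar p}\,\frac{\partial H}{\partial l},\\
H=\Bigl(\frac1{x_1x_2\bar q}-\frac{x_1}{x_2\bar l}\Bigr)
\ln\frac{\Sigma}{x_1|q|^2}
-\frac{x_2}{x_1(\bar q-\bar l)}\ln\frac{\Sigma}{x_2|l|^2}.
\end{gather*}
The function $H$ has no poles, and
$\partial_l(1/\bar p)=\pi\delta^2(l-v)$. Up to a constant, the integral is
thus $-\hat q\ln v^2/(x_1x_2)-H(v)$, which is \eqref{phi0}.

\section{Relation to the gluon production vertex}

In this section $r=q-k$, $C=q^2(\hat q-\hat k)$ and $p=l-x_1k$. The gluon
part of the vertex at arbitrary $D$ was found in \cite{FFP}; I use Eq. (2.23)
of \cite{FFuP}. In our gauge the two vector structures of that equation are
$2C$ and $\hat k$. The fermion part is given by Eqs. (31), (34) of
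\cite{FFQ}. The result can be written as $q^2V={\cal V}_A+{\cal V}_a$, where
\begin{align}
{\cal V}_A={}&O\,\Bigl\{q^2r^2k^2(I_5-L_3)-r^2(qk)I_B+q^2(kr)I_A\nonumber\\
&\qquad+2(qr)\tau\Om_k+2(kr)m_q-2(qk)m_r\Bigr\}\nonumber\\
&+C\,\Bigl\{\tau\Om_k+\eta(\Om_q+\Om_r)-\tfrac12(q^2I_A+r^2I_B)\Bigr\},
\label{VA}\\
{\cal V}_a={}&\frac{a_1}{2n}\,C\,(\Om_q-\Om_r)
+\frac cn\int_0^1dz\,\mu^{\e-1}
\Bigl\{a_1r^2q+a_2\bar z\,\bigl[r^2k+(2+\e)zk^2r\bigr]\Bigr\}.\label{Va}
\end{align}
Here $\bar z=1-z$, $\mu=zq^2+\bar zr^2$, $\tau=\psi(\e)-\psi(1-\e)$, and
\begin{gather*}
O=\frac{(qr)\,C+q^2r^2\hat k}{2\,[q^2r^2-(qr)^2]},\qquad
I_B=\fp dx_1\frac{x_1}{x_2}\int\frac{[dl]}{\Sigma p^2},\qquad
I_A=I_B\big|_{q^2\leftrightarrow r^2},\\
I_5=\fp dx_1\frac{x_1^2}{x_2}\int\frac{[dl]}{l^2\Sigma p^2},\qquad
L_3=\int\frac{[dl]\;{\cal L}}{l^2(l-q)^2(l-k)^2},\qquad
{\cal L}=\ln\frac{(l-k)^2}{k^2}.
\end{gather*}
The integrals ${\cal I}_5$ and ${\cal L}_3$ of \cite{FFuP} exceed $I_5$ and
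$L_3$ by the same quantity, namely $L_3$ with ${\cal L}$ replaced by
$\ln[l^2/(l-q)^2]$. Their difference is therefore $I_5-L_3$. The integral in
\eqref{Va} is elementary and gives the published terms with powers of
$q^2-r^2$ in the denominators.

The scalar part \cite{GF} also has the form \eqref{Va}. To see this, put a
scalar loop into Eq. (30) of \cite{FFQ}. Feynman parametrization gives
\[
\frac{\xi_s}n\Bigl\{q\,\Om_q-\frac C2(\Om_q-\Om_r)+c\int_0^1dz
\Bigl[(2+\e)z\bar z\,k^2r\,\mu^{\e-1}
-\frac{\mu^\e}\e\bigl((1+\e)r+(2+\e)zk\bigr)\Bigr]\Bigr\}.
\]
Writing $q\,\Om_q=(c/\e)\int_0^1d\,[(zr+z^2k)\mu^\e]$ turns this into
\eqref{Va} with $a_2=-a_1=\xi_s$.

Now turn to \eqref{key}. At $v=x_1k$ one has $w=-x_1r$. In \eqref{phiF} and
\eqref{phiS} take $x_1y$ and $z=x_2/(1-x_1y)$ as new variables. The integral
over the first of them is a beta function, and
\begin{align*}
q^2\!\int_0^1\!dx_1\varphi_F&=-\frac{2c\,r^2q}{1+2\e}\int_0^1dz\,\mu^{\e-1},\\
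q^2\!\int_0^1\!dx_1\varphi_S&=-\frac cn\int_0^1dz\,z\,\mu^{\e-1}
\Bigl\{r^2q+r\bigl[2(2+\e)(\bar z(qr)+zq^2)-(3+2\e)q^2\bigr]\Bigr\}.
\end{align*}
Add these with the weights $\xi_f-2=-(a_1+a_2)/(6+4\e)$ and $a_2$. The
integrand differs from that in \eqref{Va} by
$a_2\,r\,d(z\bar z\mu^\e)/dz$, which integrates to zero. The first term of
\eqref{Va} cancels in \eqref{key} against the $a_1$ term of $h_k$. Thus the
parts of \eqref{key} proportional to $a_1$ and $a_2$ agree.

The first term of \eqref{phiA} gives $F(k,k)$. The second one, multiplied by
$q^2$, gives
\[
q^2r^2\,{\bf I}_5-r^2q\,I_B-q^2k^2C\,K,\qquad
K=\int_0^1dx_1\,x_1^2\int\frac{[dl]}{l^2\Sigma p^2},
\]
where a bold letter denotes the integral with the additional factor $l$ in
the numerator. By \eqref{hm} and \eqref{L},
\[
q^2L=q^2C\,M-2q^2\hat k\,m_r-q^2r^2\,{\bf L}_3,\qquad
M=\int\frac{[dl]\;{\cal L}}{l^2(l-q)^2}.
\]

The integral $K$ does not occur in the vertex and has to be eliminated. Join
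$l^2,p^2,\Sigma$ with Feynman parameters $\beta_1,\beta_2,\beta_3$, and put
$y=x_1\beta_1$, $\alpha_{2,3}=x_1\beta_{2,3}$,
$\alpha_1=1-\alpha_2-\alpha_3$. With $Q=\alpha_3(\alpha_1q^2+\alpha_2r^2)$,
\begin{align}
k^2K&=(1-\e)\,k^2\int d\alpha_2d\alpha_3\int_0^{\alpha_1}dy\,
(Q+y\alpha_2k^2)^{\e-2}\nonumber\\
&=\int\frac{d\alpha_2d\alpha_3}{\alpha_2}
\bigl[Q^{\e-1}-(Q+\alpha_1\alpha_2k^2)^{\e-1}\bigr].\label{K1}
\end{align}
Take the finite part at $\alpha_2=0$ of each term. The first one is the
Feynman representation of $I_A$. The second is found from the terms of order
$\nu$ in
\[
\int\frac{[dl]}{l^2(l-q)^2\,[(l-k)^2]^\nu}
=\frac{\Gamma(1-\e+\nu)}{\Gamma(\nu)\Gamma(1-\e)}
\int\frac{d\alpha_2d\alpha_3}{\alpha_2^{1-\nu}}\,
(Q+\alpha_1\alpha_2k^2)^{\e-1-\nu}.
\]
This gives
\be
k^2K=I_A+M+2(m_q-\eta\,\Om_q)/q^2 .\label{K}
\ee
With ${\bf Y}={\bf I}_5-{\bf L}_3$, the remaining part of \eqref{key} becomes
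\be
{\cal V}_A=q^2r^2\,{\bf Y}-r^2q\,I_B-2q^2\hat k\,m_r
-C\bigl[q^2I_A+m_q+m_r-\eta(\Om_q+\Om_r)\bigr].\label{toprove}
\ee

Both sides lie in the plane of $q$ and $k$, so two projections suffice. In
${\bf I}_5$ use $2x_1(kl)=l^2+x_1^2k^2-p^2$ and
$2x_1(ql)=l^2+x_1q^2-\Sigma$. In ${\bf L}_3$ use the same identities at
$x_1=1$. Apart from $M$ and \eqref{hm}, the integrals which arise are
\[
\fp dx_1\frac{x_1}{x_2}\int\frac{[dl]}{l^2\Sigma}=\frac{2\eta\,\Om_q}{q^2},
\qquad
\fp dx_1\frac{x_1}{x_2}\int\frac{[dl]}{l^2p^2}
=\frac{2\Om_k}{k^2}\bigl(\psi(1)-\psi(2\e)\bigr).
\]
By \eqref{K} the integral $M$ cancels, and
\begin{align*}
2(k{\bf Y})&=k^2(I_5-L_3)+I_B-I_A+2m_r/r^2-2m_q/q^2,\\
2(q{\bf Y})&=q^2(I_5-L_3)+I_B+2m_r/r^2+2\tau\,\Om_k/k^2 .
\end{align*}
Also $(kO)=k^2(\hat qO)=1/2$, $(kC)=-(qr)$ and $k^2(\hat qC)=-(kr)$. Let
\[
B=\tfrac12\,q^2r^2k^2(I_5-L_3)+(kr)\,m_q-(qk)\,m_r .
\]
The projections of either side of \eqref{toprove} on $k$ and on $k^2\hat q$
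are then, respectively,
\begin{gather*}
B+r^2\bigl[\tfrac12q^2-(qk)\bigr]I_B+q^2\bigl[(qr)-\tfrac12r^2\bigr]I_A
-(qr)\,\eta\,(\Om_q+\Om_r),\\
B-\tfrac12r^2k^2I_B+q^2(kr)I_A+r^2\tau\,\Om_k-(kr)\,\eta\,(\Om_q+\Om_r).
\end{gather*}
This completes the proof of \eqref{key}, and hence of \eqref{Phi1}.

\section{Bootstrap condition}

In Euclidean notation the condition reads (\cite{FFKR}, Eq. (30))
\be
\langle GR_1|-g\,q_1^2\,\langle R_\omega(q_1)|\,{\cal J}
=g\,\gamma^G_{R_1R_2}\langle R_\omega(q_2)| .\label{boot}
\ee
The eigenfunction of the octet kernel is
$\langle R_\omega(q)|\G_1\G_2\rangle
=\delta(q-r_1-r_2)\,T^R_{c_1c_2}(1+\bar g^2{\cal R})$. In the standard scheme
\cite{FFKP,FKR}
\[
{\cal R}=\lambda\Om_q+(\sigma-\lambda)(\Om_{r_1}+\Om_{r_2})
+\frac{q^2}2\int\frac{[dl]\,\ln(l^2/q^2)}{(l-r_1)^2(l+r_2)^2}.
\]
The change of scheme is a similarity transformation and preserves
\eqref{boot}. It subtracts from ${\cal R}$ the integral
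$\frac12\int[dl]\,{\cal K}\ln(k^2/l^2)$, where
\be
{\cal K}=\frac{r_1^2}{l^2(r_1-l)^2}+\frac{r_2^2}{l^2(r_2+l)^2}
-\frac{(r_1+r_2)^2}{(r_1-l)^2(r_2+l)^2}.\label{ker}
\ee
So in the bootstrap scheme ${\cal R}=h_k(q)-h_k(r_1)-h_k(r_2)$.

The gluon production operator ${\cal J}$ (\cite{FFKR}, Eq. (25)) has terms of
two kinds. In the first, one Reggeon line emits $G$ with the vertex
$\gamma^G$, and the other line is a spectator with the factor
$-r_i^2\delta(r_i-r_i')$. Emission from line 2 contributes to the left side
of \eqref{boot}
\be
2g^2(T^aT^b)_{c_1c_2}\,e^*\Bigl\{(C_2-C_1)
\bigl(1+\bar g^2[h_k(q_1)-h_k(r_1)-h_k(k')]\bigr)+\bar g^2q_1^2V(k',k)\Bigr\}.
\label{one}
\ee

In the terms of the second kind, a further gluon, with momentum $l$ and
$l^+=\zeta k^+$, is emitted by line 1 and absorbed by line 2. Its rapidity is
integrated with the weight $1/[2(2\pi)^{D-1}]$. In the bootstrap scheme
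$x_0<\zeta<1/x_0$, and again the finite part is taken. Only real parts of
amplitudes enter these unitarity relations, so real poles in $\zeta$ are
understood as principal values.

If $G$ is produced on line 2, its vertex is \eqref{b} at $l_1=k$, $l_2=-l$
and $q=k'-l$, with the fractions $y_1=1/(1-\zeta)$ and $y_2=-\zeta/(1-\zeta)$.
By \eqref{col}, the contribution is $g^2\bar g^2e^{*\mu}$ times
\be
8q_1^2\fp\frac{d\zeta}{|\zeta|}\int[dl]\,
\bigl(\wh{r_1+l}-\hat l\,\bigr)^\beta\,y_1y_2
\Bigl[\frac{(T^aT^b)_{c_1c_2}}2\,(b_{12}+b_{21})
+\frac{X_A}{N_c}\,b_{12}\Bigr]^{\mu\beta}.\label{two}
\ee
Production of $G$ on line 1 gives minus \eqref{one} and minus \eqref{two},
with $\G_1\leftrightarrow\G_2$ and with $\zeta$ running over negative values.

Consider first the terms with $\Psi$. From \eqref{Psi},
\[
y_1y_2\Psi^{\mu\beta}(l_1,l_2)=\frac1{l_2^2-\zeta l_1^2}
\left[(\hat l_1-\hat q)^\mu l_2^\beta-\zeta\,l_1^\mu\hat q^\beta
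-\frac{\zeta\,\delta^{\mu\beta}(l_2^2-l_1^2)}{2(1-\zeta)\,q^2}\right],
\qquad q=l_1+l_2 .
\]
The integral over either half-line of $\zeta$ is
\be
{\cal M}^{\mu\beta}(l_1,l_2)=\fp\frac{d\zeta}{|\zeta|}\,y_1y_2\Psi^{\mu\beta}
=\left[(\hat l_1-\hat q)^\mu\hat l_2^\beta-\hat l_1^\mu\hat q^\beta
+\frac{\delta^{\mu\beta}}{2q^2}\right]\ln\frac{l_2^2}{l_1^2}.
\ee
Define $U^\mu(k,r)=\int[dt]\,{\cal M}^{\mu\beta}(k,t)\,\wh{r-t}{}^\beta$. Put
$l=k+t$ and $q=k+r$, and use
\[
2\,l(q-l)=q^2-l^2-(q-l)^2,\qquad 2\,t(q-l)=r^2-t^2-(q-l)^2 .
\]
The integrand of $2U$ becomes that of \eqref{L} plus terms independent of
$r$. Hence
\be
2U(k,r)-2U(k,0)=L(k+r,k).\label{U}
\ee

In $b_{12}+b_{21}$ the terms with $A(\Lambda)$ cancel, and by \eqref{sym}
\[
y_1y_2\,(b_{12}+b_{21})^{\mu\beta}
=y_1y_2\bigl[\Psi(k,r_2-l)-\Psi(k',-l)\bigr]^{\mu\beta}
+(\hat k-\hat k')^\mu\,\hat l^\beta .
\]
The last term does not depend on $\zeta$ and has zero finite part. The
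coefficient of $(T^aT^b)_{c_1c_2}$ in \eqref{two} is thus
\begin{multline}
4q_1^2\bigl[U(k,q_2)-U(k,r_2)-U(k',r_1)+U(k',0)\bigr]\\
=2q_1^2\bigl[L(q_1,k)-L(k',k)-L(q_1,k')\bigr].
\end{multline}
It cancels all the functions $L$ in \eqref{Phi1}. Adding \eqref{one} leaves
\[
2g^2(T^aT^b)_{c_1c_2}\,e^*\Bigl\{C_2
\bigl(1+\bar g^2[h_k(q_2)-h_k(r_1)-h_k(r_2)]\bigr)
+\bar g^2q_1^2V(q_1,k)\Bigr\}.
\]
After antisymmetrization in $\G_1,\G_2$ this is the right side of
\eqref{boot}.

It remains to show that $X_A$ cancels. The terms with $\Psi$ in its
coefficient in \eqref{two} give
$8q_1^2[U(k,q_2)-U(k,r_2)-U(k,r_1)+U(k,0)]$. This is symmetric in $r_1,r_2$
and cancels between the two lines. In the term with $A(\Lambda)$ one has
$\Lambda=(l-\zeta k)/(1-\zeta)$ and the crossing relation
\[
A^{\alpha\mu\beta}(\Lambda)\big|_{y_1,y_2}
=(1-\zeta)^2A^{\mu\alpha\beta}(\zeta k-l)\big|_{x_1=1-\zeta,\;x_2=\zeta}.
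\]
So line 2 gives $8q_1^2\int_0^\infty dx_2\,W(x_2)$, where
\be
W^\mu(x_2)=\int[dl]\,\bigl(\wh{k+r_2-l}-\wh{k-l}\bigr)^\alpha
\bigl(\wh{r_1+l}-\hat l\,\bigr)^\beta A^{\mu\alpha\beta}(x_2k-l).
\ee
The substitution $l\to k-l$ shows that $r_1\leftrightarrow r_2$ turns
$W(x_2)$ into $-W(1-x_2)$. Hence line 1 gives
$-8q_1^2\int_1^\infty dx_2\,W(x_2)$. Taking the principal value at $x_2=1$
with the same cut-off $x_0$, one finds that the two lines together give
$8q_1^2\int_+dx_2\,W$, integrated over $0<x_2<1$.

On the other hand, after shifts of $l_1$ Eq. \eqref{r2} reads
\begin{align*}
\Phi_2=8q_1^2\fp dx_1\,x_1x_2\int[dl_1]\,
\bigl[&\Psi(l_1,l_2+q_2)-\Psi(l_1+r_2,l_2+r_1)\\
&-\Psi(l_1,l_2+r_2)+\Psi(l_1+r_2,l_2)\bigr]A(\Lambda),
\end{align*}
where now $l_1+l_2=k$. Subtract the same expression with
$r_1\leftrightarrow r_2$. Since $A(\Lambda)$ is odd under
$1\leftrightarrow2$, the terms pair into the sums \eqref{sym}, and the
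integral of $\hat l_1\hat l_2A(\Lambda)$ vanishes. The result is
\be
\Phi_2^A-(r_1\leftrightarrow r_2)=-8q_1^2\fp dx_2\,W(x_2).
\ee
This cancels the contribution of ${\cal J}$, and \eqref{boot} is proved at
arbitrary $D$. The calculation of ${\cal J}$ did not use Section 4, so it
also gives an independent check of \eqref{Phi1} to all orders in $\e$.

\section{Infrared behaviour of the impact factors}

In this section the omitted terms vanish as a power of the small momentum.
The factors $(r_i^2)^\e$ are not expanded.

The function $L(q,k)$ vanishes at $r=q-k\to0$. So does $F(q,k)-F(k,k)$,
because at $v=x_1k$ the numerators in \eqref{phiA}--\eqref{phiS} vanish with
$r$. By \eqref{key} the same holds for $V(q,k)$. It follows from \eqref{Phi1}
and \eqref{Phi2} that all the corrections vanish at $r_1\to0$, and that at
$r_2\to0$
\be
\Phi_1=2q_1^2V(q_1,k)-2C_2\,\Om_{r_2}
\Bigl(\lambda+\ln\frac{k^2}{r_2^2}\Bigr).\label{as1}
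\ee
Thus the planar part factorizes into the complete one-loop production vertex
and the factor $1-\bar g^2h_k(r_2)$. The correlation between $r_2$ and the
polarization, which is present in the real contribution, cancels.

In \eqref{Phi2} the integrand vanishes at $r_2\to0$ for fixed $x_1$, so only
terms singular at $v\to0$, $x_1\to0$ can survive. There are none in
$\varphi_{F,S}$, and $\Phi_2^{F,S}\to0$. Using \eqref{Om}, rewrite
\eqref{phiA} identically as
\begin{align*}
\varphi_A=-\frac{2\hat q\,\Om_v}{x_1}-\frac{x_1}{x_2}\,\Om_v\hat v
+\int\frac{[dl]}{\Sigma\,(l-v)^2}
\Bigl[&\frac{w^2}{x_2}\Bigl(\hat l-\frac{\hat q}{x_1}\Bigr)\\
&+\Bigl(\frac{v^2\hat q}{x_1}-v\Bigr)\bigl(1-2x_1(q\hat l)\bigr)\Bigr].
\end{align*}
The poles $1/x_1$ in the square bracket cancel. At small $v$ and $x_1$ the
integral is of order $(|v|+x_1|q|)/(v^2+x_1q^2)$, up to logarithms. Hence
only the first term survives. It is also the source of the pole separated in
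Section 2. It gives
\be
\Phi_2^A=8C_2\fp\frac{dx}x\bigl(\Om_{r_2+xk}-\Om_{xk}\bigr)
=4C_2\,\Om_{r_2}\Bigl(\ln\frac{r_2^2}{k^2}-\frac1\e+2f(\theta)\Bigr),
\label{as2}
\ee
where $\theta\in[0,\pi]$ is the angle between $r_2$ and $k$, and
\be
f(\theta)=\int_0^1\frac{dt}t\,(1+t^{-2\e})
\bigl[(1+2t\cos\theta+t^2)^\e-1\bigr]
=\e\Bigl(\frac{\pi^2}3-\theta^2\Bigr)+{\cal O}(\e^2).
\ee
Here I put $t=x|k|/|r_2|$ and mapped the region $t>1$ by $t\to1/t$.

By Eqs. (7)--(10) of \cite{FF14} and \eqref{col}, the transition to the
standard scheme adds ${\cal I}$ to $\Phi_1$ and $2{\cal I}$ to $\Phi_2^A$,
where
\be
{\cal I}=q_1^2\int[dl]\,\bigl(\hat q_1-\wh{k'+l}\bigr)\,
{\cal K}\,\ln\frac{k^2}{l^2}.
\ee
The pole part of ${\cal I}$ is $2C_1(k^2)^\e/\e^2$ \cite{FF14}, so that
$\Phi_2^A$ becomes finite. The kernel \eqref{ker} vanishes at $r_2=0$.
Therefore at small $r_2$ only $|l|\sim|r_2|$ contributes, and there
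\[
{\cal K}\simeq\frac{r_2^2}{l^2(r_2+l)^2}+\frac1{l^2}-\frac1{(r_2+l)^2},
\qquad {\cal I}\simeq C_2\Bigl(2m_{r_2}+\frac{\Om_{r_2}}\e\Bigr).
\]

The average $\langle f\rangle$ over the directions of $r_2$ in $D-2$
dimensions follows from the standard one-loop integral, continued in $\nu$:
\[
\int_0^\infty dt\,t^{2\nu-1}\bigl\langle(1+2t\cos\theta+t^2)^\e\bigr\rangle
=\frac{\Gamma(1+\e)\,\Gamma(1+2\e)\,\Gamma(\nu)\,\Gamma(-\e-\nu)}
{2\,\Gamma(-\e)\,\Gamma(1+\e-\nu)\,\Gamma(1+2\e+\nu)}.
\]
The left side equals $1/(2\nu)-1/(2\e)+\langle f\rangle+{\cal O}(\nu)$, so
$2\langle f\rangle=1/(2\e)-\sigma$. The asymptotics in the standard scheme
are therefore
\begin{align}
\Phi_1^{st}&=2q_1^2V(q_1,k)+2C_2\,\Om_{r_2}
\Bigl[\psi(1+\e)-\psi(1+2\e)-\frac{a_1}{2n}\Bigr],\label{st1}\\
\Phi_2^{A,st}&=8C_2\,\Om_{r_2}\bigl[f(\theta)-\langle f\rangle\bigr].
\label{st2}
\end{align}
At $\e=0$ the last expression equals $8C_2(\pi^2/3-\theta^2)$. It does not
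vanish, but its angular average is zero at any $D$. Thus in the standard
scheme the non-planar part produces no infrared pole when it is convoluted
with a function regular at $r_2=0$.

\section{Summary}

The NLO Reggeon-gluon impact factors are given at arbitrary $D$, for any
massless fermions and scalars, by Eqs. \eqref{Phi1}--\eqref{phiS}. The planar
part consists of two one-loop production vertices, gamma functions and the
finite integral $L$. The non-planar part is found together with its terms
symmetric in the Reggeon momenta. Both $L$ and the non-planar part are given
as convergent integrals; their higher orders in $\e$ have not been reduced to
polylogarithms here.

The bootstrap condition for gluon production holds at arbitrary $D$. The
asymptotics at small Reggeon momenta, which are needed to calculate the
discontinuities of production amplitudes, are given exactly in $\e$ by
\eqref{as1}, \eqref{as2} in the bootstrap scheme and by \eqref{st1},
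\eqref{st2} in the standard one.

\begin{thebibliography}{99}
\bibitem{BFKL} V.S. Fadin, E.A. Kuraev, L.N. Lipatov, Phys. Lett. B 60 (1975)
50; E.A. Kuraev, L.N. Lipatov, V.S. Fadin, Sov. Phys. JETP 44 (1976) 443; 45
(1977) 199; I.I. Balitsky, L.N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822.
\bibitem{BFF} J. Bartels, V.S. Fadin, R. Fiore, Nucl. Phys. B 672 (2003) 329.
\bibitem{FFKR} V.S. Fadin, R. Fiore, M.G. Kozlov, A.V. Reznichenko, Phys.
Lett. B 639 (2006) 74, hep-ph/0602006.
\bibitem{KRF} M.G. Kozlov, A.V. Reznichenko, V.S. Fadin, Phys. Atom. Nucl. 74
(2011) 758; 75 (2012) 493; 75 (2012) 850; Yad. Fiz. 77 (2014) 273.
\bibitem{FKR} V.S. Fadin, M.G. Kozlov, A.V. Reznichenko, arXiv:1507.00823.
\bibitem{FF14} V.S. Fadin, R. Fiore, arXiv:1402.5260.
\bibitem{F15} V.S. Fadin, {\it Impact Factors for Reggeon-Gluon Transitions},
arXiv:1507.08756.
\bibitem{FF15} V.S. Fadin, R. Fiore, arXiv:1507.06560.
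\bibitem{PS} A. Prygarin, C.C. Madjuogang Sandeu, arXiv:2612.42878.
\bibitem{FFP} V.S. Fadin, R. Fiore, A. Papa, hep-ph/0008006.
\bibitem{FFQ} V.S. Fadin, R. Fiore, A. Quartarolo, hep-th/9405127.
\bibitem{GF} R.E. Gerasimov, V.S. Fadin, Phys. Atom. Nucl. 73 (2010) 1214.
\bibitem{DDG} V. Del Duca, C. Duhr, E.W.N. Glover, JHEP 12 (2009) 023.
\bibitem{FFuP} V.S. Fadin, M. Fucilla, A. Papa, JHEP 04 (2023) 137,
arXiv:2302.09868.
\bibitem{Abreu} S. Abreu, G. De Laurentis, G. Falcioni, E. Gardi, C. Milloy,
L. Vernazza, JHEP 04 (2025) 161, arXiv:2412.20578.
\bibitem{CH} S. Caron-Huot, JHEP 05 (2015) 093, arXiv:1309.6521.
\bibitem{BDK} Z. Bern, L. Dixon, D.A. Kosower, Phys. Rev. Lett. 70 (1993)
2677.
\bibitem{FFKP} V.S. Fadin, R. Fiore, M.I. Kotsky, A. Papa, hep-ph/0008057;
V.S. Fadin, A. Papa, hep-ph/0206079.
\end{thebibliography}

\end{document}
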